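# Quasi-Monte Carlo beyond Hardy–Krause, one frequency at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bansal and Jiang showed how to split $n^2$ uniform random points into $n$ sets of size $n$, each of which integrates every function $f$ with error $\widetilde O_d(\sigma_{\mathsf{SO}}(f)/n)$. We give a one-page proof, for the same algorithm and with the same logarithmic factor. Parseval's identity reduces the theorem to a bound on one exponential sum, and that bound follows by telescoping along binary digits. The proof uses neither the Hlawka–Zaremba formula of the original argument nor the wavelets and seminorm comparison of its recent simplification.

## 1. Introduction

Identify $[0,1)^d$ with the torus. Write $e(t)=\exp(2\pi\mathrm i t)$ and $\hat f(k)=\int f(z)\,e(-k\cdot z)\,dz$. For a finite set $A$ and for $k\in\mathbb Z^d$, put
$$
\operatorname{err}(A,f)=\frac1{|A|}\sum_{z\in A}f(z)-\int f,
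\qquad
r(k)=\prod_{\ell=1}^d\max(1,|k_\ell|).
$$
The standard deviation and the *smoothed-out variation* of $f$ are given by
$$
\sigma(f)^2=\sum_{k\ne0}|\hat f(k)|^2,
\qquad
\sigma_{\mathsf{SO}}(f)^2=\sum_{k\ne0}r(k)\,|\hat f(k)|^2 .
$$

Bansal and Jiang [BJ] gave an algorithm that splits $n^2$ independent uniform points into $n$ sets of size $n$ in time $\widetilde O_d(n^2)$, where $\widetilde O_d$ hides a factor $O_d(\log^{O(d)}n)$. Their main theorem [BJ, Theorem 1.1] says that each output set $A$ satisfies, for every $f$,
$$
\mathbb E\operatorname{err}(A,f)^2\le \widetilde O_d(1)\,\frac{\sigma_{\mathsf{SO}}(f)^2}{n^2}. \tag{1}
$$

### Known proofs

The original proof discretizes the Hlawka–Zaremba error formula. It passes from anchored boxes to dyadic boxes through a decomposition matrix, analyses the columns of that matrix, and makes a Fourier computation on each of $2^d-1$ faces of the cube. With the self-balancing walk of Alweiss, Liu and Sawhney [ALS] as a subroutine, the factor in (1) is $O_d(\log^{d+1}n)$.

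The simplest previous proof that we know is due to Chen, Jha and Jiang [CJJ]. They expand $f$ in the $d$-dimensional Haar basis and bound the errors of its low- and high-frequency parts, in two separate lemmas, by a Haar–Besov seminorm. They then prove that the shift average of the squared seminorm is comparable to $\sigma_{\mathsf{SO}}(f)^2$. Using Aden-Ali's walk [AA] as the subroutine, they obtain the factor $O_d(\log^d n)$.

Ezeunala, Jha and Jiang [EJJ] obtain (1) for a different algorithm that needs only $(1+\varepsilon)n$ samples. Their analysis also uses the Haar expansion and the comparison theorem of [CJJ].

### What is new

Our contribution is a shorter and more elementary proof of (1) for the algorithm of [BJ].

The earlier proofs fix the algorithm's random shift, analyse a general integrand, and average over the shift at the end. We average first. This removes $f$ from the problem and leaves only the integrands $e(k\cdot z)$. These are bounded, Lipschitz, and products of functions of one variable, so most of the earlier work becomes unnecessary:

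| Task | [CJJ] | This paper |
|---|---|---|
| Connect the integrand to dyadic boxes | Haar expansion of $f$ in $d$ variables, and the low-frequency lemma | A telescoping sum for $e(ky)$ in one variable |
| Handle scales finer than the boxes | A separate high-frequency lemma | The Lipschitz bound for $e(t)$ |
| Arrive at $\sigma_{\mathsf{SO}}$ | An auxiliary seminorm and a comparison theorem | Parseval's identity |

The same page also proves the stronger "best of both worlds" bound [BJ, Theorem 1.5]. It covers every $f\in L^2$ without an approximation argument, and it accounts for the small probability that the subroutine fails. From the subroutine it needs only a second-moment bound. Both [BJ] and [CJJ] quote the subroutine's guarantee; we prove it in the appendix, so that this paper is self-contained.

**Credit.** The individual tools are standard. The Parseval formula for a randomly shifted rule is well known; see [LL, PSCKO]. Telescoping along binary digits is the usual chaining device, and the resulting geometric series also occurs in [BJ, Lemma 5.3]. Bounding the effect of a halving step by the norm of a representing vector is familiar from kernel thinning [DM1, DM2].

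## 2. The algorithm and the theorem

We recall the algorithm of [BJ, Section 3]. Let $n=2^T\ge2$, and let $h=O(\log(dn))$ be an integer with $2^h\ge dn$.

A *dyadic interval of level $j$* is an interval $[q2^{-j},(q+1)2^{-j})$ with $q\in\{0,\dots,2^j-1\}$. The endpoint convention affects only a null event. Let $\mathcal B$ be the set of products of $d$ dyadic intervals with levels in $\{0,\dots,h\}$. Every point lies in exactly $(h+1)^d$ of these boxes.

To **halve** a list $(z_1,\dots,z_N)$ of points, form the vectors
$$
v_i=\bigl(\delta_i,\ (\mathbf 1_B(z_i))_{B\in\mathcal B}\bigr)\in\mathbb R^N\times\mathbb R^{\mathcal B},
\qquad
\|v_i\|^2=R^2:=1+(h+1)^d,
$$
where $\delta_i$ is the $i$th standard basis vector. A balancing subroutine assigns to these vectors random signs $x_i\in\{\pm1\}$ with $\sum_i x_i=0$. The list is then split according to sign.

**The algorithm** draws $n^2$ independent uniform points and an independent uniform shift $s$. It translates all boxes by $s$ modulo $1$ and halves recursively $T$ times, producing $n$ sets of size $n$.

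We use one property of the subroutine, with a parameter $\kappa\ge1$.

> **(B)** For any fixed vectors $v_1,\dots,v_N$ of norm at most $R$, with $N\le n^2$ even, there is an event $G$ of probability at least $1-n^{-3}$ such that
> $$\mathbb E\Bigl[\mathbf 1_G\,\Bigl|u\cdot\sum_i x_iv_i\Bigr|^2\Bigr]\le\kappa R^2\|u\|^2\qquad\text{for every vector }u.$$

The dot product is bilinear. If (B) holds for real $u$, then it holds for complex $u$, by adding the bounds for the real and imaginary parts.

Property (B) is a general fact about vector balancing and involves neither boxes nor integrands. The walk used in [BJ] satisfies it with $\kappa=O_d(\log n)$; see the appendix. An $O(1)$-subgaussian subroutine, as used in [CJJ], satisfies it with $\kappa=O(1)$.

**Theorem.** *Let $A$ be any fixed one of the $n$ output sets, and let $L=65^d\kappa R^2$. For every $f\in L^2([0,1)^d)$ we have $\mathbb E\operatorname{err}(A,f)=0$ and*
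$$
\mathbb E\,|\operatorname{err}(A,f)|^2\le\frac{20L}{n^2}\sum_{k\ne0}\min\bigl(r(k),n\bigr)\,|\hat f(k)|^2
\le\frac{20L}{n^2}\,\sigma_{\mathsf{SO}}(f)^2 .
$$

An integrable function with finite $\sigma_{\mathsf{SO}}$ lies in $L^2$, so this is (1) in full. Since $L=O_d(\kappa\log^d n)$, it gives the factors of [BJ] and [CJJ] for their respective subroutines.

Moreover, if $f=f_1+f_2$, then $|\hat f|^2\le2|\hat f_1|^2+2|\hat f_2|^2$. The first inequality therefore gives
$$
\mathbb E\,|\operatorname{err}(A,f)|^2\le40L\Bigl(\frac{\sigma(f_1)^2}{n}+\frac{\sigma_{\mathsf{SO}}(f_2)^2}{n^2}\Bigr),
$$
which is [BJ, Theorem 1.5].

## 3. Proof

### Step 1: Parseval's identity removes $f$

Translating the boxes by $s$ is the same as subtracting $s$ from the samples, running the unshifted algorithm, and adding $s$ back. For each value of $s$, the translated samples are independent and uniform. Hence $A=P_T+s$, where $P_0\supset P_1\supset\dots\supset P_T$ is a fixed branch of the unshifted algorithm and is independent of $s$. Put
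$$
Z_t(k)=\frac1{|P_t|}\sum_{z\in P_t}e(k\cdot z).
$$
For fixed $P_T$, the $L^2$ function $s\mapsto\operatorname{err}(P_T+s,f)$ has mean zero, and its Fourier coefficient at $k\ne0$ is $\hat f(k)Z_T(k)$. So $\mathbb E\operatorname{err}(A,f)=0$, and Parseval's identity gives
$$
\mathbb E\,|\operatorname{err}(A,f)|^2=\sum_{k\ne0}|\hat f(k)|^2\;\mathbb E|Z_T(k)|^2 .
$$
It remains to prove, for each $k\ne0$, that
$$
\mathbb E|Z_T(k)|^2\le\frac{20Lm}{n^2},\qquad\text{where }m=\min(r(k),n). \tag{2}
$$

### Step 2: Telescope the exponential

We use the elementary bound
$$
|e(\alpha)-e(\beta)|\le\min\bigl(2,\ 2\pi|\alpha-\beta|\bigr). \tag{3}
$$
Let $y^{(j)}=2^{-j}\lfloor2^jy\rfloor$ be $y$ truncated to $j$ binary digits. Vectors are truncated coordinatewise. We claim that for each $k\in\mathbb Z^d$ there is $a\in\mathbb C^{\mathcal B}$ with
$$
e(k\cdot z^{(h)})=\sum_{B\in\mathcal B}a_B\mathbf 1_B(z)\quad\text{for all }z\in[0,1)^d,
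\qquad
\|a\|^2\le52^d\,r(k). \tag{4}
$$

For $d=1$, write
$$
e(ky^{(h)})=1+\sum_{j=1}^h\bigl(e(ky^{(j)})-e(ky^{(j-1)})\bigr).
$$
The $j$th summand depends only on the level-$j$ interval $I$ containing $y$. Call it $a_I$, and put $a_{[0,1)}=1$. There are $2^j$ intervals of level $j$, and (3) gives $|a_I|\le\min(2,2\pi|k|2^{-j})$ for each of them. Summing over $j\ge1$,
$$
\|a\|^2\le1+\sum_{2^j\le\pi|k|}4\cdot2^j+\sum_{2^j>\pi|k|}4\pi^2k^2\,2^{-j}
\le1+16\pi|k|\le52\max(1,|k|).
$$
For general $d$, multiply the $d$ one-dimensional identities. The coefficient of $I_1\times\dots\times I_d$ is the product of the one-dimensional coefficients, so the squared norms multiply too. This proves (4).

### Step 3: Add up the halvings

Fix $k\ne0$ and write $Z_t=Z_t(k)$. For $t<T$, condition on $P_t=(z_1,\dots,z_N)$, where $N=2^{T-t}n$. There is a vector $u$ with
$$
u\cdot v_i=e(k\cdot z_i)\quad\text{for all }i,
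\qquad
\|u\|^2\le65^d\,mN/n. \tag{5}
$$

- If $r(k)\ge n$, take $u=(b,0)$ with $b_i=e(k\cdot z_i)$. Then $\|u\|^2=N=mN/n$.
- If $r(k)<n$, take $u=(b,a)$, with $a$ from (4) and $b_i=e(k\cdot z_i)-e(k\cdot z_i^{(h)})$. We have $\|k\|_1\le d\,r(k)$ and $2^h\ge dn$, so multiplying the two bounds in (3) gives $|b_i|^2\le4\pi\|k\|_12^{-h}\le4\pi r(k)/n$. Hence $\|u\|^2\le(4\pi+52^d)\,r(k)N/n$, which implies (5).

Since $P_{t+1}$ is one of the two sign classes of $P_t$,
$$
Z_{t+1}-Z_t=\pm\frac1N\sum_i x_i\,e(k\cdot z_i)=\pm\frac1N\,u\cdot\sum_i x_iv_i .
$$
This has modulus at most $1$, so the complement of $G$ contributes at most $n^{-3}\le 1/(nN)$ to its second moment. By (B) and (5),
$$
\mathbb E|Z_{t+1}-Z_t|^2\le\frac{Lm}{nN}+\frac1{nN}\le\frac{2Lm}{nN}=2^{-(T-1-t)}\,\frac{Lm}{n^2}.
$$
The bound does not depend on $P_t$, so it also holds unconditionally.

Finally, $Z_0$ is an average of $n^2$ independent mean-zero variables of modulus $1$, so $\mathbb E|Z_0|^2=n^{-2}$. The triangle inequality in $L^2$ gives
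$$
\bigl(\mathbb E|Z_T|^2\bigr)^{1/2}\le\frac1n+\frac{\sqrt{Lm}}{n}\sum_{j\ge0}2^{-j/2}\le(3+\sqrt2)\,\frac{\sqrt{Lm}}{n}.
$$
Since $(3+\sqrt2)^2<20$, this proves (2) and the theorem. $\qquad\blacksquare$

## 4. The Fourier-free definition of the variation

Section 5.3 of [BJ] gives a second definition of $\sigma_{\mathsf{SO}}(f)^2$, and the theorem covers it as well. For each nonempty set $S$ of coordinates, that definition sums the squared mixed increments of $f(\cdot+s)$ over all dyadic boxes with positive levels in the corresponding face of the cube. It then sums over $S$ and averages over $s$. By Parseval's identity, the result is
$$
\sum_k|\hat f(k)|^2\sum_{S\ne\emptyset}\ \prod_{\ell\in S}\rho(k_\ell),
\qquad
\rho(q)=\sum_{j\ge1}2^j\,|e(q2^{-j})-1|^2 .
$$
For an integer $q\ne0$, the term with $2|q|\le2^j<4|q|$ shows that $\rho(q)\ge|q|$. Taking $S$ to be the support of $k$ then shows that the weight of each $k\neq 0$ is at least $r(k)$. So the second definition is at least as large as the one used here, and (1) holds for it too.

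## Appendix: the self-balancing walk satisfies (B)

This is the guarantee of [ALS]. The proof through Hoeffding's lemma follows [DM1], and we claim no novelty for it.

**The walk.** As in [BJ], pair the input vectors. Put $y_i=(v_{2i-1}-v_{2i})/(2R)$ for $1\le i\le N/2$, so that $\|y_i\|\le1$. Fix $c\ge10\ln n$ and start from $w_0=0$.

At step $i$, let $p_i=-(y_i\cdot w_{i-1})/c$. If $|p_i|\le1$, choose $\varepsilon_i\in\{\pm1\}$ with mean $p_i$ and set $w_i=w_{i-1}+\varepsilon_iy_i$. Otherwise the walk *fails*, and the remaining signs $\varepsilon_i$ are chosen arbitrarily. The output is $x_{2i-1}=\varepsilon_i$ and $x_{2i}=-\varepsilon_i$, which is always balanced.

**Lemma.** *The walk satisfies (B) with $\kappa=4c$, where $G$ is the event that it does not fail.*

*Proof.* For the analysis only, let the walk continue forever by taking $\varepsilon_i=p_i$ whenever $|p_i|>1$. This changes neither $G$ nor the walk on $G$.

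Given the past, $\varepsilon_i$ now always has mean $p_i$ and lies in an interval of length $2$. Hoeffding's lemma says that such a variable satisfies $\mathbb E\exp(\beta\varepsilon_i)\le\exp(\beta p_i+\beta^2/2)$ for all real $\beta$. For a real vector $u$, take $\beta=u\cdot y_i$ to get
$$
\mathbb E\bigl[\exp(u\cdot w_i)\mid w_{i-1}\bigr]\le\exp\bigl((u-\beta y_i/c)\cdot w_{i-1}+\beta^2/2\bigr).
$$
Since $\|y_i\|^2\le1\le c$, we have $c\|u-\beta y_i/c\|^2\le c\|u\|^2-\beta^2$. Induction on $i$ therefore gives
$$
\mathbb E\exp(u\cdot w_i)\le\exp(c\|u\|^2/2)\qquad\text{for all real }u. \tag{6}
$$

Markov's inequality and (6), with $u=\pm y_i$, give $\Pr(|p_i|>1)\le2\exp(-c/2)$. Hence $\Pr(G^c)\le N\exp(-c/2)\le n^{-3}$.

Averaging (6) for $\lambda u$ and $-\lambda u$, and letting $\lambda\to0$, gives $\mathbb E(u\cdot w_{N/2})^2\le c\|u\|^2$. On $G$ we have $\sum_ix_iv_i=2R\,w_{N/2}$, and (B) follows. $\qquad\blacksquare$

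The version in [ALS] also fails if a coordinate of the walk exceeds $c$ in absolute value. That test is not needed here. Keeping it only adds the $(dn)^{O(d)}$ coordinate vectors to the union bound at each step, so $c=O_d(\log n)$ still suffices.

Each step of the walk reads and updates at most $2R^2$ coordinates. With sparse storage, the $T$ rounds of halving therefore take total time $\widetilde O_d(n^2)$, as in [BJ].
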